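\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\di}{\partial_\infty}
\newcommand{\dT}{\partial_T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cat}{\operatorname{CAT}}

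\begin{document}

\title[Asymptotic conicality of Morse quasiflats]{A short proof of asymptotic conicality for Morse quasiflats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Kleiner and Stadler proved that a Morse quasiflat in a proper space with a convex geodesic bicombing is sublinearly close to the geodesic cone over its Tits boundary. We derive their theorem directly from the homological definition of a Morse quasiflat. A degree argument and an induction on a packing number take the place of geometric measure theory. We also show that one half of the estimate is uniform in the quasiflat and that the other half is not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A quasigeodesic in a Gromov hyperbolic space follows a geodesic, whereas a quasigeodesic in the Euclidean plane may spiral forever. Morse quasiflats were introduced by Huang, Kleiner and Stadler \cite{HKS1} to capture the first kind of behavior in every dimension. They include Morse quasigeodesics, quasiflats of top rank, and products of these. The main theorem of \cite{HKS2} says that, under a weak nonpositive curvature assumption, they cannot spiral: from far away, a Morse quasiflat looks like one fixed geodesic cone.

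To our knowledge, the only proof of this theorem so far is the original one. It works with metric integral currents and uses slicing, the isoperimetric inequality, minimal fillings and density estimates. It also depends on the theorem from \cite{HKS1} that Morse quasiflats have the coarse neck property.

The proof given here needs none of this. Its tools are ultralimits, the degree of a map $\Sph\to\R^n\setminus\{0\}$, and the bound on the size of an $\eps$-separated set in a Euclidean ball. It uses no result from \cite{HKS1}, \cite{HKS2} or \cite{KL}.

\subsection{The definition of Morse quasiflats}
An $n$-dimensional \emph{quasiflat} in a metric space $X$ is the image $Q$ of a quasi-isometric embedding $\R^n\to X$, where $n\ge1$. We work with the definitions of \cite[Definitions 1.1 and 6.8]{HKS2}.

\begin{definition}[Morse quasiflat]\label{def_morse}
Consider an asymptotic cone $X_\om$ of $X$, the limit $Q_\om\subset X_\om$ of $Q$, and the maps
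\begin{equation}\label{eq_morse}
H_n(Q_\om,Q_\om\setminus\{q\};\Z)\to H_n(X_\om,X_\om\setminus\{q\};\Z),\qquad q\in Q_\om,
\end{equation}
induced by inclusion. If these are always injective, $Q$ is \emph{Morse}. If they are injective whenever $X_\om$ is formed with a constant sequence of base points, $Q$ is \emph{pointed Morse}.
\end{definition}

In particular, Morse quasiflats are pointed Morse.

\subsection{Statement of results}
Let $X$ be a space with a convex geodesic bicombing, for example a $\cat(0)$ space; see Section~\ref{subsec_bicombing}. The \emph{Tits boundary} $\dT Q$ is the set of ideal points represented by rays $\rho$ with $\liminf_{t\to\infty}d(\rho(t),Q)/t=0$. We write $\di Q$ for the limit set of $Q$ in the cone topology, $C_p(\dT Q)$ for the union of the rays from $p$ to $\dT Q$, and $d_H$ for Hausdorff distance.

\begin{theorem}[Asymptotic conicality]\label{thm_main}
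Let $X$ be a proper metric space with a convex geodesic bicombing, and let $Q\subset X$ be a pointed Morse quasiflat. Then $\dT Q=\di Q$, and for every $p\in X$,
\[
\lim_{r\to\infty}\frac{d_H\bigl(B_p(r)\cap Q,\ B_p(r)\cap C_p(\dT Q)\bigr)}{r}=0.
\]
\end{theorem}

This is \cite[Theorem 1.3]{HKS2}, under the more general hypotheses of \cite[Lemma 6.9 and Corollary 6.11]{HKS2}. It implies that every blow-down of $Q$ with a fixed base point is the cone over $\dT Q$ (Corollary~\ref{cor_tangent}).

Theorem~\ref{thm_main} follows quickly from a statement that involves neither properness nor ideal points. For $\la\in[0,1]$, let $x\mapsto\la\cdot x$ be the geodesic contraction of $X$ towards $p$ by the factor $\la$.

\begin{theorem}\label{thm_contraction}
Let $X$ be a metric space with a convex geodesic bicombing, let $Q\subset X$ be a pointed Morse quasiflat, and let $p\in X$. For every $\eps>0$ there is $r_\eps$ such that for all $r\ge r_\eps$ and all $\la\in(0,1]$,
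\begin{align}
Q\cap B_p(r)&\subset N_{\eps r}(\la\cdot Q),\tag{V}\label{eq_V}\\
(\la\cdot Q)\cap B_p(r)&\subset N_{\eps r}(Q).\tag{C}\label{eq_C}
\end{align}
\end{theorem}

The letters stand for visibility and conicality. The whole difficulty is that $r_\eps$ must not depend on $\la$.

Several ideas in the proof come from earlier work. Bestvina, Kleiner and Sageev \cite[Section 3]{BKS} showed that the support $S$ of a top-dimensional homology class in a $\cat(0)$ complex satisfies $S\subset\la\cdot S$ exactly, and combined this ``metric monotonicity'' with maximal separated sets to prove conicality; see also \cite[Section 3]{Hua}. Kleiner and Lang \cite[Section 8]{KL} proved Theorem~\ref{thm_main} for quasiflats of top rank. They obtain visibility using currents and deduce conicality by a packing argument, and our deduction of \eqref{eq_C} is a variant of that step. Finally, the scheme of contracting a large sphere, restarting when it has drifted too far, and bounding the number of restarts by a decreasing quantity is due to \cite[Section 6.1]{HKS2}. There the quantity is mass, and a restart requires cutting a piece out of a cycle. The new point here is that a packing number can serve as the decreasing quantity. Then nothing has to be cut: one restarts with a fresh sphere in $Q$.

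\begin{remark}\label{rmk_uniform}
In \cite[Theorem 6.1 and Corollary 6.11]{HKS2} it is stated in addition that the rate of convergence is controlled by $X$, $n$, $d(p,Q)$, the quasi-isometry constants and the Morse data. We do not prove this addendum, because it is false, already in a product of two trees (Example~\ref{ex_trees}). The example does not affect \cite[Theorem 1.3]{HKS2}. Uniformity does hold for \eqref{eq_V}, and in a weaker form for \eqref{eq_C}; see Proposition~\ref{prop_uniform}.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec_prelim} fixes notation, and Section~\ref{sec_quasiflats} contains three elementary lemmas about arbitrary quasiflats. Section~\ref{sec_informal} explains the idea of the proof. Section~\ref{sec_covering} contains the degree argument, which is the only place where the Morse property is used. In Section~\ref{sec_visibility} we prove the two theorems and then discuss uniformity.

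\section{Preliminaries}\label{sec_prelim}

\subsection{Metric notions}
Balls $B_p(r)$ are closed and neighborhoods $N_r(Y)$ are open. A set is \emph{$\eps$-separated} if distinct points in it have distance at least $\eps$. An \emph{$(L,A)$-quasiflat}, with $L\ge1$ and $A\ge0$, is the image of a map $\Phi\colon\R^n\to X$ such that
\begin{equation}\label{eq_qi}
L^{-1}|v-w|-A\le d(\Phi(v),\Phi(w))\le L|v-w|+A.
\end{equation}
Homology is singular, with integer coefficients. Degrees are defined by reduced homology, so that the case $n=1$ is included.

\subsection{Convex geodesic bicombings}\label{subsec_bicombing}
A \emph{convex geodesic bicombing} on $X$ assigns to each pair $x,y\in X$ a constant speed geodesic $\si_{xy}\colon[0,1]\to X$ from $x$ to $y$, subject to two conditions. All functions $t\mapsto d(\si_{xy}(t),\si_{x'y'}(t))$ are convex; and if $x',y'$ lie on $\si_{xy}$, then so does all of $\si_{x'y'}$. In particular,
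\begin{equation}\label{eq_convex}
d(\si_{xy}(t),\si_{x'y'}(t))\le(1-t)\,d(x,x')+t\,d(y,y').
\end{equation}
Hence $\si$ is continuous, and a ball containing $x$ and $y$ contains $\si_{xy}$.

From now on $X$ carries such a bicombing and a base point $p$. Put $|x|=d(p,x)$ and $\la\cdot x=\si_{px}(\la)$. For $\la,\mu\in[0,1]$ we have
\begin{equation}\label{eq_rules}
\begin{aligned}
|\la\cdot x|&=\la|x|,&\qquad d(\la\cdot x,\la\cdot y)&\le\la\,d(x,y),\\
\mu\cdot(\la\cdot x)&=(\mu\la)\cdot x,& d(\la\cdot x,\mu\cdot x)&=|\la-\mu|\,|x|.
\end{aligned}
\end{equation}

Ideal points are not needed before Section~\ref{subsec_tits}; for the following standard facts see \cite[Section 5]{DL}. Let $X$ be proper. By a \emph{ray from $p$} we mean a map $\rho\colon[0,\infty)\to X$ with $\rho(\la t)=\la\cdot\rho(t)$ for all $t$ and $\la\in[0,1]$. Each ideal point $\xi\in\di X$ is represented by exactly one unit speed ray $\rho_\xi$ from $p$. In the cone topology, a sequence $(x_j)$ in $X$ converges to $\xi$ if and only if $|x_j|\to\infty$ and $\frac{t}{|x_j|}\cdot x_j\to\rho_\xi(t)$ for all $t\ge0$. This does not depend on $p$, and every unbounded sequence subconverges to an ideal point.

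\subsection{Asymptotic cones}\label{subsec_cones}
Fix a nonprincipal ultrafilter $\om$ on $\mathbb N$. A \emph{scale} is a sequence $\br=(r_k)$ of positive numbers tending to infinity. We write $\br\le\bR$ if $r_k\le R_k$ for all $k$. The asymptotic cone $X_\br$ consists of the sequences $(x_k)$ in $X$ with $|x_k|/r_k$ bounded, with distance $\lim_\om d(x_k,y_k)/r_k$, sequences at distance zero being identified. We denote its points by $[x_k]$, and the distance to $[p]$ again by $|\cdot|$. The geodesics $t\mapsto[\si_{x_ky_k}(t)]$ satisfy \eqref{eq_convex}. So geodesic homotopies are available in $X_\br$, and $X_\br$ is contractible.

The limit $Q_\br\subset X_\br$ of $Q$ is the set of points represented by sequences in $Q$. It satisfies $d([x_k],Q_\br)=\lim_\om d(x_k,Q)/r_k$. If $Q=\Phi(\R^n)$ with $\Phi$ as in \eqref{eq_qi}, then
\[
\Phi_\br\colon\R^n\to Q_\br,\qquad \Phi_\br(v)=[\Phi(r_kv)],
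\]
is an $L$-bilipschitz homeomorphism.

Cones at two scales $\br\le\bR$ are related by the map
\[
\pi_{\br\bR}\colon X_\bR\to X_\br,\qquad [x_k]\mapsto\Bigl[\frac{r_k}{R_k}\cdot x_k\Bigr].
\]
By \eqref{eq_rules}, it is well defined and $1$-Lipschitz, it preserves $|\cdot|$, and $\pi_{\br\bs}\circ\pi_{\bs\bR}=\pi_{\br\bR}$ for $\br\le\bs\le\bR$. Note that $R_k/r_k$ may be unbounded.

\section{Quasiflats in spaces with a bicombing}\label{sec_quasiflats}

The first lemma is standard; compare \cite[Lemma 1.2]{LS}.

\begin{lemma}\label{lem_continuous}
Every $(L,A_0)$-quasiflat $Q_0\subset X$ is at finite Hausdorff distance from the image of a continuous map $\Phi$ which satisfies \eqref{eq_qi} and $\Phi(0)=p$. This distance and the constant $A$ are bounded in terms of $L$, $A_0$ and $d(p,Q_0)$.
\end{lemma}

\begin{proof}
Parametrize $Q_0$ by an $(L,A_0)$-quasi-isometric embedding $\Phi_0$ with $|\Phi_0(0)|\le D:=d(p,Q_0)+1$. Triangulate $\R^n$ by simplices of diameter at most $1$, with $0$ as a vertex. Put $\Phi(0)=p$, and $\Phi=\Phi_0$ at the other vertices. Extend over the simplices by induction on dimension, using $\si$ to cone off the boundary values to the image of a vertex. A ball containing the images of the vertices of a simplex then contains the image of the simplex. Hence $d(\Phi,\Phi_0)\le L+A_0+D$.
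\end{proof}

Moving $Q$ by a finite Hausdorff distance does not change the sets $Q_\br$. It does not affect the conclusion of Theorem~\ref{thm_contraction} either, because $\la\cdot Q$ moves no further than $Q$. So \emph{until the end of Section~\ref{subsec_conicality} we assume that $Q=\Phi(\R^n)$, with $\Phi$ as in Lemma~\ref{lem_continuous}.} Put
\[
K=\sqrt n\,L,\qquad \kappa=1+KL.
\]

\begin{lemma}\label{lem_inverse}
There is a $K$-Lipschitz map $\psi\colon X\to\R^n$ such that for all $w\in\R^n$ and $x\in X$,
\[
|\psi(\Phi(w))-w|\le KA,\qquad d\bigl(x,\Phi(\psi(x))\bigr)\le\kappa\,(d(x,Q)+A).
\]
\end{lemma}

\begin{proof}
Define the coordinates of $\psi$ by McShane's formula \cite{McS},
\[
\psi_i(x)=\inf_{v\in\R^n}\bigl(v_i+L\,d(x,\Phi(v))\bigr).
\]
By \eqref{eq_qi} we have $w_i-LA\le\psi_i(\Phi(w))\le w_i$. So $\psi_i$ is finite and $L$-Lipschitz, and the first inequality holds. For every $w$,
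\[
d\bigl(x,\Phi(\psi(x))\bigr)\le d(x,\Phi(w))+L|w-\psi(x)|+A
\]
and $|w-\psi(x)|\le KA+K\,d(x,\Phi(w))$. Taking the infimum over $w$ gives the second inequality.
\end{proof}

\begin{lemma}\label{lem_rescale}
Put $\Phi^\la(v)=\la\cdot\Phi(v/\la)$. For $0<\mu\le\la\le1$ and $v,v'\in\R^n$ we have $|\Phi^\la(v)|\ge|v|/L-A$ and
\[
d(\Phi^\mu(v),\Phi^\la(v'))\le 2L|v|\Bigl(1-\frac\mu\la\Bigr)+L|v-v'|+2A.
\]
\end{lemma}

\begin{proof}
Both claims follow from \eqref{eq_qi}, \eqref{eq_rules} and $\Phi(0)=p$. For the second, consider the points
\[
\mu\cdot\Phi(v/\mu),\qquad \mu\cdot\Phi(v/\la),\qquad \la\cdot\Phi(v/\la),\qquad \la\cdot\Phi(v'/\la).
\]
With $c=L|v|(1-\mu/\la)$, the consecutive distances are at most $c+\mu A$, $c+(\la-\mu)A$ and $L|v-v'|+\la A$.
\end{proof}

\section{Informal discussion of the proof}\label{sec_informal}

The main task is to show that $Q_\br\subset\pi_{\br\bR}(Q_\bR)$ for all $\br\le\bR$. In words: $Q$ at a large scale, when contracted, covers $Q$ at any smaller scale.

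Take a sphere of radius $R$ in $Q$ and contract it towards $p$. As long as it stays near $Q$, relative to its current radius, its projection to $Q$ winds once around $p$. The Morse property then forces the contracted disk to cover $Q$ at the current scale. This step improves the error. The sphere is only assumed to be $\eps_0$-close to $Q$ for a fixed $\eps_0$, but in the asymptotic cone the covering is exact.

Suppose the sphere reaches relative distance $\eps_0$ from $Q$ at an intermediate scale $\bs$. Then the image of $Q_\bR$ contains all of $Q_\bs$ and also a point at distance $\eps_0$ from $Q_\bs$. As $\pi_{\bs\bR}$ is $1$-Lipschitz, a fixed ball has room for more $\eps_0$-separated points in $Q_\bR$ than in $Q_\bs$. We now discard the old sphere and start again with a sphere in $Q$ at scale $\bs$. Each restart lowers a positive integer, so after finitely many restarts we arrive at $\br$. Since each covering is exact, no errors accumulate.

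\section{Morse quasiflats and the covering lemma}\label{sec_covering}

From now on $Q$ is pointed Morse. Since $Q_\br$ and $X_\br$ are contractible, \eqref{eq_morse} says that
\begin{equation}\label{eq_injective}
\tilde H_{n-1}(Q_\br\setminus\{q\})\to\tilde H_{n-1}(X_\br\setminus\{q\})\quad\text{is injective}
\end{equation}
for every scale $\br$ and every $q\in Q_\br$. Put $\eps_0=\frac1{2L\kappa}$. For $0<t\le R$, we measure the drift of a contracted sphere by
\[
e(t,R)=\frac1t\,\max_{u\in\Sph}\,d\Bigl(\frac tR\cdot\Phi(Ru),\,Q\Bigr).
\]
This is continuous in $t$, and $e(R,R)=0$.

\begin{lemma}[covering]\label{lem_covering}
Let $\br\le\bR$, and suppose that $e(t,R_k)\le\eps_0$ for all $k$ and all $t\in[r_k,R_k]$. Then $Q_\br\subset\pi_{\br\bR}(Q_\bR)$.
\end{lemma}

\begin{proof}
For $\tau\ge1$ and $v\in\R^n$ put
\[
\la_k(\tau)=\min\{1,\tau r_k/R_k\},\qquad F_k(\tau,v)=\Phi^{\la_k(\tau)}(r_kv).
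\]
If $\tau\le\tau'$, then $\tau/\tau'\le\la_k(\tau)/\la_k(\tau')\le1$. So by Lemma~\ref{lem_rescale}, the formula $F(\tau,v)=[F_k(\tau,v)]$ defines a continuous map $F\colon[1,\infty)\times\R^n\to X_\br$. It satisfies
\begin{equation}\label{eq_F}
|F(\tau,v)|\ge|v|/L,\qquad F(1,v)=\pi_{\br\bR}(\Phi_\bR(v)).
\end{equation}

\emph{Step 1: the contracted spheres have degree one.}
For $u\in\Sph$ and $t=\tau r_k$, the point $F_k(\tau,\tau u)$ equals $\frac t{R_k}\cdot\Phi(R_ku)$ if $t\le R_k$, and $\Phi(tu)$ if $t\ge R_k$. In both cases it is within $\eps_0t$ of $Q$. Define
\[
g_{k,\tau}\colon\Sph\to\R^n,\qquad g_{k,\tau}(u)=\frac1{r_k}\,\psi(F_k(\tau,\tau u)).
\]
Lemma~\ref{lem_inverse} gives
\begin{equation}\label{eq_close_k}
d\bigl(F_k(\tau,\tau u),\,\Phi(r_k\,g_{k,\tau}(u))\bigr)\le\frac{\tau r_k}{2L}+\kappa A.
\end{equation}
The first of these two points has distance at least $\tau r_k/L-A$ from $p$, and the second at most $Lr_k|g_{k,\tau}(u)|+A$. Hence
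\[
|g_{k,\tau}(u)|\ge\frac{\tau}{2L^2}-\frac{(\kappa+2)A}{Lr_k}\ge\frac\tau{3L^2}
\]
for all $\tau\ge1$ and all $u$, once $k$ is large. For such $k$, the maps $g_{k,\tau}$ with $\tau\ge1$ form a homotopy in $\R^n\setminus\{0\}$. If $\tau\ge R_k/r_k$, then $|g_{k,\tau}(u)-\tau u|\le KA/r_k$. So $g_{k,\tau}$ has degree one about $0$ for large $\tau$, and therefore for all $\tau\ge1$.

Now fix $\tau$. The maps $g_{k,\tau}$ are uniformly bounded, and by Lemma~\ref{lem_rescale},
\[
|g_{k,\tau}(u)-g_{k,\tau}(u')|\le KL\tau|u-u'|+2KA/r_k.
\]
So they converge uniformly along $\om$ to a continuous map $g_\tau$. This map satisfies $|g_\tau|\ge\tau/(3L^2)$ and has degree one about $0$. In the limit, \eqref{eq_close_k} becomes
\begin{equation}\label{eq_close}
d\bigl(F(\tau,\tau u),\,\Phi_\br(g_\tau(u))\bigr)\le\frac\tau{2L}.
\end{equation}

\emph{Step 2: the contracted disks cover.}
Let $q=\Phi_\br(w)\in Q_\br$, and choose $\tau\ge1$ with $\tau>3L^2|w|$. Then $|q|<\tau/(2L)$, and $g_\tau$ has degree one about $w$. So $\Phi_\br\circ g_\tau$ represents a generator of $\tilde H_{n-1}(Q_\br\setminus\{q\})\cong\Z$. By \eqref{eq_injective}, it is not null-homotopic in $X_\br\setminus\{q\}$.

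Deform $\Phi_\br\circ g_\tau$ along geodesics to $u\mapsto F(\tau,\tau u)$, and then through the maps $u\mapsto F(s,\tau u)$, $s\in[1,\tau]$, to $u\mapsto F(1,\tau u)$. By \eqref{eq_F} and \eqref{eq_close}, both homotopies stay in the set where $|x|\ge\tau/(2L)$, so they miss $q$. Hence $u\mapsto F(1,\tau u)$ is not null-homotopic in $X_\br\setminus\{q\}$. Its extension $v\mapsto F(1,\tau v)$ to the unit ball must therefore take the value $q$. By \eqref{eq_F}, $q\in\pi_{\br\bR}(Q_\bR)$.
\end{proof}

\section{Visibility and conicality}\label{sec_visibility}

\subsection{Asymptotic conicality}\label{subsec_conicality}
For $\eps>0$ and a scale $\br$, let $P_\eps(\br)$ be the largest size of an $\eps$-separated subset of $\{x\in Q_\br:|x|\le L\}$. Under $\Phi_\br^{-1}$ such a set becomes an $\frac\eps L$-separated subset of a Euclidean ball of radius $L^2$. Comparing volumes, we get
\begin{equation}\label{eq_bound}
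1\le P_\eps(\br)\le M_\eps:=(1+2L^3/\eps)^n.
\end{equation}

\begin{lemma}[packing]\label{lem_packing}
Let $\br\le\bR$ and suppose that $Q_\br\subset\pi_{\br\bR}(Q_\bR)$. Then $P_\eps(\br)\le P_\eps(\bR)$. The inequality is strict if some $x\in Q_\bR$ with $|x|\le L$ satisfies $d(\pi_{\br\bR}(x),Q_\br)\ge\eps$.
\end{lemma}

\begin{proof}
Take a set realizing $P_\eps(\br)$, and choose one preimage in $Q_\bR$ for each of its points. Since $\pi_{\br\bR}$ is $1$-Lipschitz and preserves $|\cdot|$, the preimages are $\eps$-separated and lie in the ball of radius $L$. A point $x$ as in the statement has distance at least $\eps$ from all of them.
\end{proof}

\begin{proposition}[visibility]\label{prop_visibility}
For all scales $\br\le\bR$ we have $Q_\br\subset\pi_{\br\bR}(Q_\bR)$.
\end{proposition}

\begin{proof}
We use strong induction on the integer $P_{\eps_0}(\bR)$. Let $s_k$ be the least $s\in[r_k,R_k]$ such that $e(t,R_k)\le\eps_0$ for all $t\in[s,R_k]$. Then $\bs=(s_k)$ is a scale with $\br\le\bs\le\bR$, and Lemma~\ref{lem_covering} gives
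\[
Q_\bs\subset\pi_{\bs\bR}(Q_\bR).
\]
If $s_k=r_k$ for $\om$-almost all $k$, we are done.

Otherwise, by continuity, $e(s_k,R_k)=\eps_0$ for $\om$-almost all $k$. Let $u_k\in\Sph$ realize the maximum in $e(s_k,R_k)$. The point $x=[\Phi(R_ku_k)]$ of $Q_\bR$ satisfies $|x|\le L$ and $d(\pi_{\bs\bR}(x),Q_\bs)=\eps_0$. By Lemma~\ref{lem_packing}, $P_{\eps_0}(\bs)<P_{\eps_0}(\bR)$. So the induction hypothesis applies to $\br\le\bs$, and
\[
Q_\br\subset\pi_{\br\bs}(Q_\bs)\subset\pi_{\br\bs}(\pi_{\bs\bR}(Q_\bR))=\pi_{\br\bR}(Q_\bR).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_contraction}]
Suppose that \eqref{eq_V} fails for a sequence of pairs $(r_k,\la_k)$ with $r_k\to\infty$, and put $R_k=r_k/\la_k$. There are $y_k\in Q\cap B_p(r_k)$ with $d(y_k,\la_k\cdot Q)\ge\eps r_k$. Then $[y_k]$ lies in $Q_\br$ but not in $\pi_{\br\bR}(Q_\bR)$, contrary to Proposition~\ref{prop_visibility}.

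Suppose that \eqref{eq_C} fails for such a sequence, and again put $R_k=r_k/\la_k$. There are $x_k\in Q\cap B_p(R_k)$ with $d(\la_k\cdot x_k,Q)\ge\eps r_k$. Pass to a subsequence so that $R_k\le r_{k+1}$ for all $k$. The shifted scales $\br^i=(r_{k+i})_k$ and $\bR^i=(R_{k+i})_k$ then satisfy $\br^1\le\bR^1\le\br^2\le\bR^2\le\cdots$. Apply Proposition~\ref{prop_visibility} and Lemma~\ref{lem_packing} to consecutive scales in this chain, using the point $[x_{k+i}]\in Q_{\bR^i}$ for the pair $\br^i\le\bR^i$. We obtain
\[
P_\eps(\br^1)<P_\eps(\bR^1)\le P_\eps(\br^2)<P_\eps(\bR^2)\le\cdots,
\]
which contradicts \eqref{eq_bound}.
\end{proof}

\subsection{The Tits boundary}\label{subsec_tits}
Now let $X$ be proper and let $Q$ be any pointed Morse quasiflat in $X$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The set $\di Q$ is nonempty because $Q$ is unbounded. Put $C=C_p(\di Q)$. Let $0<\eps<\frac12$ and $r\ge r_\eps$, with $r_\eps$ from Theorem~\ref{thm_contraction}.

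Every $x\in C\cap B_p(r)$ is a limit of points $\la_j\cdot x_j\in B_p(r)$ with $x_j\in Q$ and $\la_j\in(0,1]$. So \eqref{eq_C} gives
\begin{equation}\label{eq_cone_near}
d(x,Q)\le\eps r\qquad\text{for all }x\in C\cap B_p(r).
\end{equation}
Applying this to $(1-2\eps)\cdot x$, we find $y\in Q$ within $2\eps r$ of that point. Then $y\in B_p(r)$ and $d(x,y)\le4\eps r$.

Conversely, let $y\in Q\cap B_p(r)$. By \eqref{eq_V} there are $x_j\in Q$ with $d(y,\frac1j\cdot x_j)<\eps r$ for $j=1,2,\dots$. Along a subsequence, $\frac1j\cdot x_j$ converges to a point $z$ with $d(y,z)\le\eps r$. If $z\ne p$, then $|x_j|\to\infty$, so a further subsequence of $(x_j)$ converges to some $\xi\in\di Q$, and $z=\rho_\xi(|z|)$. Thus $z\in C$ in any case. Moving $z$ towards $p$ by at most $\eps r$ brings it into $B_p(r)$, so
\begin{equation}\label{eq_Q_near}
d(y,C\cap B_p(r))\le2\eps r\qquad\text{for all }y\in Q\cap B_p(r).
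\end{equation}
We have shown that $d_H(Q\cap B_p(r),C\cap B_p(r))\le4\eps r$ for $r\ge r_\eps$.

It remains to check that $\di Q=\dT Q$. If $\xi\in\di Q$, then \eqref{eq_cone_near} gives $d(\rho_\xi(t),Q)=o(t)$, so $\xi\in\dT Q$. If $\xi\in\dT Q$, choose $t_j\to\infty$ and $x_j\in Q$ with $d(x_j,\rho_\xi(t_j))/t_j\to0$. Then $|x_j|/t_j\to1$, and $\frac t{t_j}\cdot x_j\to\rho_\xi(t)$ for every $t$ by \eqref{eq_rules}. Hence $x_j\to\xi$.
\end{proof}

This completes the proof of the main theorem. To restate it in terms of blow-downs, let $\cC(\dT Q)$ be the cone over $\dT Q$ in the Tits cone of $X$. By the last paragraph, we may view it as the set of rays $\rho$ from $p$, of any speed, with $d(\rho(t),Q)=o(t)$. Its metric is
\[
d_T(\rho,\rho')=\lim_{t\to\infty}\frac{d(\rho(t),\rho'(t))}t=\sup_{t>0}\frac{d(\rho(t),\rho'(t))}t.
\]

\begin{corollary}[unique tangent cone at infinity]\label{cor_tangent}
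For every scale $\br$, the map $\rho\mapsto[\rho(r_k)]$ is an isometry from $\cC(\dT Q)$ onto $Q_\br$. In particular, $\cC(\dT Q)$ is $L$-bilipschitz to $\R^n$.
\end{corollary}

\begin{proof}
By the first formula for $d_T$, the map is an isometric embedding into the proper space $Q_\br$. By the second, $\cC(\dT Q)$ is complete. Hence it is proper. By Theorem~\ref{thm_main}, each point of $Q_\br$ has the form $[\rho_k(r_k)]$ for a bounded sequence $(\rho_k)$ in $\cC(\dT Q)$. Let $\rho=\lim_\om\rho_k$. Since $d(\rho_k(r_k),\rho(r_k))\le r_k\,d_T(\rho_k,\rho)$, that point is $[\rho(r_k)]$.
\end{proof}

\subsection{Remark on the rate of convergence}
A family $\mathcal F$ of $n$-dimensional $(L,A)$-quasiflats in $X$ is \emph{uniformly Morse} if \eqref{eq_morse} is injective whenever $Q_\om$ is the limit of a sequence of members of $\mathcal F$ in an asymptotic cone of $X$. In the language of \cite[Definition 5.2 and Proposition 5.4]{HKS2}, these are the families with common Morse data.

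\begin{proposition}\label{prop_uniform}
Let $\mathcal F$ be uniformly Morse and let $\eps,D>0$. There is $r_*$ such that the following hold for all $Q\in\mathcal F$ and $p\in X$ with $d(p,Q)\le D$.
\begin{enumerate}
\item Inclusion \eqref{eq_V} holds for all $r\ge r_*$ and $\la\in(0,1]$. If $X$ is proper, then \eqref{eq_Q_near} holds for all $r\ge r_*$.
\item If $r_*\le r^1\le R^1\le\dots\le r^m\le R^m$ and \eqref{eq_C} fails for each of the pairs $(r,\la)=(r^i,r^i/R^i)$, then $m\le M_\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Otherwise there is a counterexample $(Q_k,p_k)$ for $r_*=k$, for every $k$. After passing to a subsequence, the same item always fails. Form the cones $X_\br$ with base points $p_k$, let $Q_\br$ be the limit of the $Q_k$, and contract towards $p_k$ in the $k$-th term. Lemmas~\ref{lem_continuous} and~\ref{lem_inverse} provide maps $\Phi_k$ and $\psi_k$ with constants independent of $k$, and \eqref{eq_injective} holds at every scale by assumption. So the proofs of Lemmas~\ref{lem_covering} and~\ref{lem_packing} and of Proposition~\ref{prop_visibility} apply, with an index $k$ added to $Q$, $p$, $\Phi$, $\psi$ and $e$. As in the proof of Theorem~\ref{thm_contraction}, a failure of \eqref{eq_V} now contradicts Proposition~\ref{prop_visibility}. This gives (1), since \eqref{eq_Q_near} was deduced from \eqref{eq_V} alone. A failure of (2) gives a chain of scales along which $P_\eps$ is nondecreasing and increases more than $M_\eps$ times, contrary to \eqref{eq_bound}.
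\end{proof}

So \eqref{eq_C} can fail only a bounded number of times. The next example shows that the radius at which it fails cannot be bounded.

\begin{example}\label{ex_trees}
Let $T$ be the $3$-regular tree with unit edges, and let $X=T\times T$. Take unit speed rays $a_1,a_2,a_3$ that leave a vertex $o\in T$ along different edges, and put
\[
Q=\bigcup_{i\ne j}a_i\times a_j.
\]
The union of all nine quadrants $a_i\times a_j$ is the Euclidean cone over the graph $K_{3,3}$, and $Q$ is the cone over an embedded hexagon. So $Q$ is a bilipschitz plane. It has top rank and is therefore Morse \cite[Section 1.6]{HKS1}.

For $m\in\mathbb N$ let $p_m=(a_1(m),o)\in Q$. The ray $\rho(t)=(a_1(m),a_1(t))$ starts at $p_m$ and satisfies $d(\rho(t),Q)=\min\{t,m\}$. Hence it lies in $C_{p_m}(\dT Q)$, and the point $\rho(m)$ shows that
\[
d_H\bigl(B_{p_m}(m)\cap Q,\ B_{p_m}(m)\cap C_{p_m}(\dT Q)\bigr)\ge m.
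\]
Here $X$ and $Q$ are fixed, $d(p_m,Q)=0$, and $m$ is arbitrary. So no rate of convergence in Theorem~\ref{thm_main} depends only on the data listed in Remark~\ref{rmk_uniform}. Fixing the base point does not help: there are isometries of $X$ taking $p_m$ to $(o,o)$, and the images of $Q$ under them form a uniformly Morse family.
\end{example}

\end{document}
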